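\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ash}{\mathcal{A}_{\mathrm{sh}}}

\title[Flips and exchanges on spherical surfaces]{Flips and exchanges between geometric decompositions of spherical surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spherical surfaces, Conical singularities, Geodesic arcs, Flip graph, Arc complex}

\begin{document}

\begin{abstract}
Tahar showed that a compact surface of curvature $1$ with conical singularities can be cut along geodesic arcs into pieces of four standard shapes, and asked whether all such decompositions are related by flips. We turn this existence theorem into a classification, valid for every spherical surface, with or without boundary. Any two decompositions are related by \textit{exchanges}, in which one arc is traded for one or several arcs. Flips do not suffice, nor do moves of any bounded size, and we give a complete invariant of flip equivalence. We also obtain a sharp bound on the number of pieces and determine the homotopy type of the complex of geodesic arcs.
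\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Metrics of constant positive curvature with conical singularities are much less understood than their flat and hyperbolic counterparts, see \cite{MP,EMP}. One way to study them is to cut the surface into simple pieces along geodesics joining the singularities.

In flat geometry this method rests on two facts: geodesic triangulations exist, and any two of them are related by flips (see \cite{Ta1}, and \cite{DST} for closed hyperbolic surfaces). In spherical geometry triangles are not enough. Tahar \cite[Theorem 1.3]{Ta} found a list of pieces for which the first fact holds, and left the second as a question at the end of Section~3 of \cite{Ta}. In this paper we answer that question for all spherical surfaces. We begin with the definitions.

\begin{defn}
A \textit{spherical surface} $S$ is a compact connected oriented surface of curvature $1$ with a finite nonempty set of \textit{vertices}. This set contains the conical singularities and meets every boundary component. It divides the boundary into geodesics, called \textit{sides}. Vertices at which the metric and the boundary are smooth are \textit{marked points}.

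An \textit{arc} is a geodesic between vertices whose interior is embedded and avoids the vertices and the boundary. A \textit{system} is a finite set of arcs that are pairwise disjoint except at their ends. Its \textit{faces} are the spherical surfaces obtained by cutting $S$ along it.
\end{defn}

\begin{defn}\label{def:dec}
A \textit{geometric decomposition} is a system each of whose faces is one of the following:
\begin{enumerate}
\item[(i)] a \textit{triangle}, by which we always mean a convex triangle of an open half-sphere;
\item[(ii)] a foliated digon in which at most one boundary meridian carries marked points;
\item[(iii)] a half-sphere with marked points on its boundary, no two of them antipodal;
\item[(iv)] a half-spherical concave polygon (Definition~\ref{def:concave}).
\end{enumerate}
\end{defn}

Tahar's theorem says that geometric decompositions exist. A digon can be sliced indefinitely along its meridians, so a convention is needed before decompositions are compared. Call a digon without marked points \textit{bare}, and call its two sides \textit{parallel}. \emph{We identify parallel arcs, and we disregard arcs that are parallel to a side of $S$.} A decomposition in the sense of \cite{Ta} is brought to this form by erasing its superfluous meridians one at a time.

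\begin{defn}
Two geometric decompositions $T,T'$ differ by an \textit{exchange} if at least one of $T\setminus T'$ and $T'\setminus T$ consists of a single arc. They differ by a \textit{flip} if both do. The \textit{flip graph} has the geometric decompositions as vertices and the flips as edges.

The \textit{sleeve} of an arc $\gamma\in T$ is the face of $T\setminus\{\gamma\}$ that contains $\gamma$, regarded as a region of $S$. A sleeve is \textit{locked} if two disjoint arcs can be drawn in it.
\end{defn}

\begin{thm}\label{thm:main}
Let $S$ be any spherical surface.
\begin{enumerate}
\item[(a)] Every system extends to a geometric decomposition. Any two geometric decompositions are joined by a chain of exchanges that leaves their common arcs in place.
\item[(b)] Two geometric decompositions are joined by a chain of flips if and only if they have the same locked sleeves. The flip graph has finitely many components, and the decompositions with the largest number of arcs form one of them. In particular, the flip graph is connected if and only if all geometric decompositions have the same number of arcs.
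\item[(c)] Suppose that $S$ has $n$ interior and $m$ boundary vertices, and that $\tau=2n+m-2\chi(S)$ is positive. Then every geometric decomposition has at most
$$\tau+\left\lfloor \frac{\Area(S)}{2\pi}\right\rfloor$$
faces.
\end{enumerate}
\end{thm}

The next result shows that these statements are sharp. Its first part gives a negative answer to the question on the flip graph.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(a)] For all $g\geq0$ and $n\geq1$ with $2g-2+n>0$, some closed spherical surface of genus $g$ with $n$ vertices has a disconnected flip graph. For the round sphere with three marked points not on a great circle, the flip graph has four components.
\item[(b)] There is no $K$ such that, on every closed spherical surface, all geometric decompositions are related by moves that remove and insert at most $K$ arcs.
\item[(c)] In every topological type with $\tau>0$, the bound of Theorem~\ref{thm:main}(c) is attained by surfaces of arbitrarily large area.
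\end{enumerate}
\end{thm}

A geodesic is \textit{short} if its length is less than $\pi$, and \textit{long} otherwise. Let $\mathcal{A}(S)$ be the simplicial complex whose simplices are the systems, and let $\Ash(S)$ be the subcomplex spanned by the short arcs.

\begin{thm}\label{thm:complex}
Let $S$ be any spherical surface.
\begin{enumerate}
\item[(a)] The complex $\Ash(S)$ is finite, pure and shellable. When it is not empty, it is a sphere if $S$ is a polygon with short sides and all angles less than $\pi$, and a ball otherwise.
\item[(b)] The complex $\mathcal{A}(S)$ is homotopy equivalent to the disjoint union of $\Ash(S)$ and one point for each long arc that is by itself a geometric decomposition. In particular, $\mathcal{A}(S)$ is contractible for every closed $S$ other than the round sphere with a single vertex.
\end{enumerate}
\end{thm}

The key fact is that a long arc determines the two faces adjacent to it (Proposition~\ref{prop:collar}). In Section~3 we use it to classify the surfaces without short arcs, which also gives an independent proof of Tahar's theorem. Section~4 shows that short arcs behave as in flat geometry. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Section~5, and Theorem~\ref{thm:complex} in Section~6.

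Earlier work concerns mostly short arcs. Delaunay triangulations of closed spherical surfaces were constructed under metric hypotheses by Rivin \cite{Ri} and by Eremenko, Mondello and Panov \cite[Proposition 6.15]{EMP}. For closed surfaces that can be cut into triangles, Izmestiev, Prosanov and Wu \cite{IPW} showed that there are finitely many triangulations and a unique Delaunay decomposition. For general closed surfaces, exterior domains and the triangulation of their complement are due to Tahar \cite[Section 4]{Ta}.

Our treatment of short arcs adapts known tools: empty immersed disks \cite{BS}, Lawson's flips \cite{La}, and the comparison of triangulations through piecewise defined functions, as in \cite{BI}. The idea of deriving a shelling from constrained Delaunay triangulations is due to Lubiw, Mas\'arov\'a and Wagner \cite{LMW}, who treated point sets in the plane.

\section{Basic notions}

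\subsection{Segments}

We write $S^\circ$ for $S$ with its boundary and vertices removed. A \textit{segment} is a geodesic path of positive length that joins two vertices, possibly equal, and meets no vertex in between. A geodesic is determined by one tangent line. Hence a segment either is a side or has its interior in $S^\circ$, and all crossings and self-crossings of segments are transverse. We fix $\delta>0$ such that the $\delta$-neighborhoods of the vertices are disjoint standard cones or sectors. The convention on parallel arcs is not used before Subsection~\ref{sub:blocks}.

\begin{lem}\label{lem:finite}
A spherical surface has finitely many short segments.
\end{lem}

\begin{proof}
Fix a subdivision of $S$ into small triangles, using auxiliary vertices. While a geodesic stays near a vertex of the subdivision, it turns around it by less than $\pi$, so it crosses a bounded number of edges. Therefore every short segment is carried by a chain of adjacent triangles whose length is bounded in terms of $S$. (If the segment passes through an auxiliary vertex, we let the chain go around that vertex on the left.) There are finitely many such chains. Once a chain is developed in the sphere, the ends of the segment are corners of its first and last triangles, and two points of the sphere are joined by at most one short geodesic.
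\end{proof}

\subsection{Digons}

The \textit{foliated digon} of angle $\theta>0$ is $[0,\theta]\times[0,\pi]$ with the metric $\sin^2t\,d\lambda^2+dt^2$. Its \textit{poles} are $t=0$ and $t=\pi$, and its \textit{meridians} are the curves on which $\lambda$ is constant. Along any other geodesic, $\lambda$ is strictly monotone and changes by $\pi$ over each length $\pi$, and $h=\cot t$ satisfies $h''(\lambda)+h(\lambda)=0$. Gluing the two boundary meridians gives the \textit{singular sphere} of angle $\theta$.

We call three kinds of surfaces \textit{exceptional}: bare digons, singular spheres whose vertices are the two poles, and the round sphere with a single vertex.

\begin{lem}\label{lem:exc}
Let $v$ be an interior vertex of $S$. If every geodesic issuing from $v$ lies in $S^\circ$ at all times in $(0,\pi)$, then $S$ is closed and exceptional.
\end{lem}

\begin{proof}
Let $F$ be the singular sphere with the same angle as $v$. The exponential map at $v$ is a local isometry from $F$ minus its poles to $S^\circ$. It extends continuously to $F$ and sends the second pole to some point $w$. The meridians arrive radially at $w$ and close up around it, so $w$ is an interior point. Thus $F\to S$ is a branched covering and $S$ is closed. If $w=v$, an annulus is a finite cover of $S\setminus\{v\}$. This is impossible because $\chi(S\setminus\{v\})$ is odd. Hence $v$ has a single, unramified preimage, and $F\to S$ is an isometry.
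\end{proof}

\subsection{Immersed polygons}

A \textit{polygon} is a spherical surface that is a disk without interior vertices. An \textit{immersion} of a polygon $P$ is a continuous map $\phi\colon P\to S$ that restricts to a local isometry $P^\circ\to S^\circ$ and sends each side to a segment, preserving arc length.

We shall obtain immersions from local isometries into $S^\circ$ defined on the interior of a digon or of a convex domain of the sphere. Such a map is $1$-Lipschitz, so it extends to the boundary. If a boundary point $x$ is sent to a vertex, the geodesics from $x$ are sent to rays of the cone. Hence, along a geodesic part of the boundary, the points sent to vertices are at least $\delta$ apart, and the map is geodesic between them. We always mark these points.

\begin{lem}\label{lem:embed}
If an immersion satisfies $\phi(\partial P)\cap\phi(P^\circ)=\emptyset$, then the images of the sides of $P$ that are not sides of $S$ form a system, and $\phi$ identifies $P$ with a face of this system.
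\end{lem}

\begin{proof}
If the images of two sides crossed, or one image crossed itself, then $\phi(\partial P)$ would meet $U=\phi(P^\circ)$. So we have a system. The open set $U$ has its frontier in $\phi(\partial P)$, hence is a component of the complement of the system in $S^\circ$. The local homeomorphism $P^\circ\to U$ is proper, so it is a finite covering and $\pi_1(U)$ is finite. The fundamental group of a noncompact surface is free, so $\pi_1(U)$ is trivial and the covering has degree one.
\end{proof}

\section{Surfaces without short arcs}

\subsection{Collars}

Central projection identifies the open northern half-sphere with the plane. Geodesics become lines, and the point of longitude $s$ on the equator becomes the point at infinity in the direction $u(s)=(\cos s,\sin s)$. Half-planes correspond to digons resting on the equator.

\begin{defn}\label{def:concave}
Let $\ell>\pi$ and $\pi=s_0\leq s_1\leq\dots\leq s_k=\ell$. Let $C_1,\dots,C_k$ be points of the plane such that $C_{i+1}-C_i$ is a positive multiple of $u(s_i)$. Start with the half-plane on the right of the line through $C_1$ directed by $u(\pi)$. For $i=1,\dots,k$, attach along its initial ray the sector swept out by
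$$C_i+r\,u(s),\qquad r\geq0,\quad s_{i-1}\leq s\leq s_i .$$
The gluing is abstract, so overlaps in the plane are ignored. The completion for the spherical metric is a \textit{half-spherical concave polygon}. Its \textit{base} is the side at infinity, parametrized by $s\in[0,\ell]$. Its other sides are short and join the ends of the base through $C_1,\dots,C_k$.
\end{defn}

These polygons satisfy the conditions of \cite[Definition 3.11]{Ta}. Conversely, a polygon satisfying those conditions contains no arc \cite[Proposition 3.12]{Ta}, so it is of the above form by Proposition~\ref{prop:collar} below. The two definitions therefore agree.

\begin{defn}
A \textit{collar} is a polygon with exactly one long side, its \textit{base}, which is of one of three kinds:
\begin{enumerate}
\item[(i)] a foliated digon with marked points on exactly one boundary meridian;
\item[(ii)] a half-sphere with a side longer than $\pi$;
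\item[(iii)] a half-spherical concave polygon.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:escape}
Let $P$ be a collar. Every maximal geodesic of $P^\circ$ has an end in the interior of the base, except for the meridians in case (i).
\end{lem}

\begin{proof}
In a digon, a geodesic that is not a meridian runs from one boundary meridian to the other. In a half-sphere, the two ends of a geodesic are antipodal, while the complement of the base has length less than $\pi$.

In case (iii), for $s\in[s_{i-1},s_i]$, let $W_s$ be the open half-plane on the right of the line through $C_i$ directed by $u(s)$. It is the union of the open rays from $C_i$ with directions in $(s-\pi,s)$. Those with direction less than $s_{i-1}$ lie in $W_{s_{i-1}}$, and the others lie in the $i$-th sector. By induction on $i$, each $W_s$ is contained in $P^\circ$, and these half-planes cover $P^\circ$. A line meeting $W_s$ either has an end on the base at a parameter in $(s-\pi,s)$, or has its two ends at $s-\pi$ and $s$. Since $\ell>\pi$, in both cases some end lies in $(0,\ell)$.
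\end{proof}

We now build a collar along any long segment, by a sweep similar to the gift-wrapping construction of a convex hull.

\begin{lem}\label{lem:sweep}
Suppose $\partial S\neq\emptyset$. Let $\gamma\colon[0,\ell]\to S$ be a long segment, oriented so that $S$ lies on its left if it is a side. Then on the left of $\gamma$ there is either an immersed collar with base $\gamma$, or an immersed bare digon whose sides are $\gamma$ and a side of $S$.
\end{lem}

\begin{proof}
Let $\mu_a$ be the geodesic leaving $\gamma(0)$ at angle $a$ to the left of $\gamma$. Call $a$ \textit{free} if $\mu_a$ lies in $S^\circ$ at all times in $(0,\pi)$. Small positive angles are free. Let $a^*$ be the supremum of those $a$ for which all of $(0,a)$ is free, truncated at $\pi$ if $\ell>\pi$. It is finite by Lemma~\ref{lem:exc}. The geodesics $\mu_a$ with $a<a^*$ sweep out a digon with poles $\gamma(0)$ and $\gamma(\pi)$. Let $\mu$ be the image of its last meridian.

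Suppose $\ell=\pi$. By maximality of $a^*$, the interior of $\mu$ is not contained in $S^\circ$. If it contains a vertex, we have a collar of kind (i). Otherwise $\mu$ is a side of $S$.

Suppose $\ell>\pi$ and $a^*=\pi$. The digon is a half-sphere, and $\mu$, traversed backwards, follows $\gamma$ from $\gamma(\pi)$ up to the first vertex. It reaches a vertex within time $\pi$, so $\ell\leq2\pi$ and we have a collar of kind (ii).

Suppose finally $\ell>\pi$ and $a^*<\pi$. We use the following observation. If a geodesic with no vertex in its interior arrives transversally at $\gamma(s)$, where $0<s<\ell$, then its interior lies in $S^\circ$. Indeed, it would otherwise be part of a side, and no side meets the interior of a segment transversally.

By this observation and the maximality of $a^*$, the interior of $\mu$ contains vertices. Develop $\gamma$ along the equator, so that the digon becomes a half-plane, and let $C_1,\dots,C_j$ be these vertices in order. Put $C=C_j$ and $s=\pi$. The open ray from $C$ to $\gamma(s)$ lies in $S^\circ$.

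Turn this ray about $C$. For $s'$ slightly larger than $s$ we get a geodesic in $S^\circ$ from $C$ to $\gamma(s')$, which develops to the ray of direction $u(s')$. Continue until $s'=\ell$ or the limit ray leaves $S^\circ$. Record the vertices inside the limit ray as the next points $C_i$. If $s'<\ell$, there is at least one, by the observation, and we repeat the step with the last of them as the new pivot $C$.

The spherical length of the current ray lies in $(0,\pi)$. It is a $1$-Lipschitz function of $s$ while the ray turns, and it drops by at least $\delta$ at each change of pivot. So there are at most $\ell/\delta$ changes of pivot, and the process reaches $s=\ell$. The half-plane and the sectors swept out form an immersed collar of kind (iii).
\end{proof}

\begin{prop}\label{prop:collar}
Let $e$ be a long side of a spherical surface $S$ that is not a bare digon. There is a unique collar $P(e)$ with base $e$ that is a face of a system of short arcs. Any segment that meets $P(e)^\circ$ is a meridian parallel to $e$.
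\end{prop}

\begin{proof}
Let $\phi\colon P\to S$ be given by Lemma~\ref{lem:sweep}. If $P$ were a bare digon, we would have $\phi(\partial P)\subset\partial S$, and Lemma~\ref{lem:embed} would give $S=P$. So $P$ is a collar.

A segment that meets $\phi(P^\circ)$ contains the image of a maximal geodesic of $P^\circ$. That geodesic cannot end inside the base, because a segment does not meet the interior of a side transversally. By Lemma~\ref{lem:escape}, it is a meridian. In particular, the images of the short sides of $P$ avoid $\phi(P^\circ)$. So does $e$, and Lemma~\ref{lem:embed} applies.

Two collars as in the statement overlap near $e$, and the boundary of neither enters the other. Hence they coincide.
\end{proof}

\subsection{Exterior domains}

The following shapes appear in \cite[Theorem 4.6]{Ta}.

\begin{defn}
An \textit{exterior domain} is a polygon with short sides which, up to marked points on its boundary, is one of the following:
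\begin{enumerate}
\item[(i)] a half-sphere;
\item[(ii)] a foliated digon of angle greater than $\pi$;
\item[(iii)] the completion of $\mathbb{S}^2\setminus K$, where $K$ is a short geodesic or a convex polygon contained in an open half-sphere.
\end{enumerate}
When $K$ is a geodesic we speak of a \textit{slit sphere}.
\end{defn}

An exterior domain has area at least $2\pi$, and all its angles are at least $\pi$.

\begin{lem}\label{lem:ext}
If $\phi\colon E\to S$ is an immersion of an exterior domain, then no short segment meets $\phi(E^\circ)$, and $E$ is a face of a system of short arcs.
\end{lem}

\begin{proof}
Every maximal geodesic of $E^\circ$ is long. In cases (i) and (ii), it is a meridian or $\lambda$ changes by at least $\pi$ along it. In case (iii), a great circle meets $K$ in a connected set of length less than $\pi$. This proves the first claim, and the second follows from Lemma~\ref{lem:embed}.
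\end{proof}

\subsection{Characterization of surfaces without short arcs}

A \textit{cap} is an open disk of radius less than $\pi/2$ in $\mathbb{S}^2\subset\mathbb{R}^3$. It has the form $\{L>1\}$ for a linear form $L$.

\begin{lem}\label{lem:chord}
Let $\phi\colon D\to S^\circ$ be a local isometry from a cap. If both ends of a chord $c$ of $D$ are sent to vertices, then $\phi(c)$ is a short arc.
\end{lem}

\begin{proof}
We must exclude self-crossings. Suppose $\phi(x)=\phi(y)$ for distinct interior points $x,y$ of $c$. There is a rotation $\rho$ with $\rho(x)=y$ and $\phi\circ\rho=\phi$ near $x$. Put $D'=\rho^{-1}(D)$ and $c'=\rho^{-1}(c)$. The chords $c$ and $c'$ cross transversally at $x$, and $\phi\circ\rho=\phi$ on the convex set $D\cap D'$. The images of the caps contain no vertex, so the ends of $c$ are not in $D'$ and the ends of $c'$ are not in $D$.

Write $D=\{L>1\}$ and $D'=\{L'>1\}$. Then $L-L'\geq0$ at the ends of $c$, and $L-L'\leq0$ at the ends of $c'$. The point $x$ is a positive combination of each pair of ends, so $L-L'$ vanishes at all four. They span $\mathbb{R}^3$, hence $D=D'$. Thus $\rho$ fixes the center of $D$, near which $\phi$ is injective. So $\rho$ is the identity, contradicting $x\neq y$.
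\end{proof}

\begin{thm}\label{thm:noshort}
A spherical surface $X$ has no short arc if and only if it is a triangle, a collar, an exterior domain or an exceptional surface.
\end{thm}

\begin{proof}
The listed surfaces have no short arc, by inspection and by Lemmas~\ref{lem:escape} and~\ref{lem:ext}. Conversely, assume that $X$ has no short arc.

\smallskip
\textit{Case 1: $X$ is closed.} Suppose that a short segment leaves a vertex $v$. Consider the geodesics from $v$ whose angle with this segment is less than $\pi/2$. Develop them in an open half-sphere $H$ with $v\in\partial H$. Those that reach a vertex before time $\pi$ have their developed endpoints in a set $Z\subset H$, which is nonempty, and finite by Lemma~\ref{lem:finite}. The caps in $H$ tangent to $\partial H$ at $v$ are nested and exhaust $H$. Take the smallest one with a point of $Z$ on its boundary. The exponential map sends it into $X^\circ$, and Lemma~\ref{lem:chord} gives a short arc, a contradiction. So $X$ has no short segment, and it is exceptional by Lemma~\ref{lem:exc}.

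\smallskip
\textit{Case 2: $X$ has a long side.} By Proposition~\ref{prop:collar}, $X$ is a bare digon or a collar.

\smallskip
\textit{Case 3: $X$ has boundary and all its sides are short.} Form a larger surface $\widehat X$ by gluing a half-sphere to each side of $X$, along a boundary interval of the same length. A geodesic that enters one of these half-spheres stays in it for time $\pi$.

Let $e=AB$ be a side of $X$, with midpoint $M$. The geodesics leaving $M$ into $X$ remain in $\widehat X^\circ$ until they reach a vertex or have length $\pi$. Develop them in an open half-sphere $H$ with $e\subset\partial H$. Let $Z\subset H$ be the set of developed endpoints of those that reach a vertex before time $\pi$. This set is finite, by Lemma~\ref{lem:finite} applied with $M$ as an additional vertex.

Suppose $Z\neq\emptyset$. For the caps $D$ with $A,B\in\partial D$, the sets $D\cap H$ are nested and exhaust $H$. Take the first cap whose boundary contains a point $C\in Z$. The exponential map at $M$ sends $D$ into $\widehat X^\circ$, because $D\cap H$ avoids $Z$ and $D\setminus H$ goes to the half-sphere glued along $e$. By Lemma~\ref{lem:chord}, the chords $AC$ and $BC$ give short arcs of $\widehat X$. Being short, they lie in $X$, so they are sides of $X$. No side of $X$ meets the image of the interior of $ABC$, since it would then cross the image of one of the three edges. Hence $ABC$ is immersed in $X$, and $X$ is a triangle by Lemma~\ref{lem:embed}.

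Suppose $Z=\emptyset$. We get a local isometry $H\to\widehat X^\circ$. Its image meets no side of $X$, since the sides are short and the maximal geodesics of $H$ have length $\pi$. Thus $\overline H$, with the appropriate marked points, is immersed in $X$. If all its sides are short, it is an exterior domain.

Otherwise, since $e$ is one of its sides, $\overline H$ has exactly one long side $\gamma$, of length $\ell<2\pi$. The segment $\gamma$ is not a side of $X$. Lemma~\ref{lem:sweep} gives an immersed collar $P$ on the other side of $\gamma$; the bare digon is excluded because $X$ has no long side. Consider the union of $\overline H$ and $P$ along $\gamma$.
\begin{itemize}
\item If $P$ is of kind (i), the union is a digon of angle greater than $\pi$.
\item If $P$ is of kind (ii), the union is a slit sphere.
\item If $P$ is of kind (iii), its short sides form a polygonal line of the plane with total turning $\ell-\pi<\pi$. This line bounds a convex region, and $P$ is the complement. The closure $K$ of the region in the sphere is a convex polygon that meets the equator in an interval of length $2\pi-\ell<\pi$. So $K$ lies in an open half-sphere, and the union is the complement of $K$.
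\end{itemize}
In every case an exterior domain is immersed in $X$. By Lemma~\ref{lem:ext} it is a face of a system of short arcs, so it is all of $X$.
\end{proof}

\subsection{Blocks and long arcs}\label{sub:blocks}

A \textit{maximal short system} is a system of short arcs to which no short arc can be added. One exists by Lemma~\ref{lem:finite}, and its faces are described by Theorem~\ref{thm:noshort}. The faces that are not triangles are called \textit{blocks}.

\begin{cor}\label{cor:blocks}
All maximal short systems of $S$ have the same blocks.
\end{cor}

\begin{proof}
An exceptional face has no short side, so it is $S$ itself. If a face is a collar, its base is a side of $S$. By Proposition~\ref{prop:collar} and Lemma~\ref{lem:ext}, no short arc of $S$ enters a block. So the arcs bordering a block cross no short arc, and they belong to every maximal short system.
\end{proof}

Let $\gamma$ be a long arc that is not parallel to a side. Cutting along $\gamma$ creates two long sides. If a resulting face is a bare digon, then $S$ is an exceptional singular sphere, and we put $b(\gamma)=\emptyset$. Otherwise the two long sides have collars. These have disjoint interiors, because the boundary of neither enters the other and each has only one long side. We let $b(\gamma)$ be the set of arcs of $S$ among their short sides.

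Let $Q(\gamma)$ be the face of $b(\gamma)$ that contains $\gamma$. Outside the case of the singular sphere, it is the union of the two collars along $\gamma$. Proposition~\ref{prop:collar} gives the following statement.

\begin{cor}\label{cor:long}
An arc that is disjoint from $\gamma$ and not parallel to it avoids $Q(\gamma)^\circ$. In particular, it crosses no arc of $b(\gamma)$.\qed
\end{cor}

If $\gamma$ has length $\pi$, the arcs parallel to it are the meridians of $Q(\gamma)$, and any other arc entering $Q(\gamma)$ crosses all of them. An arc parallel to a side crosses no arc, by Proposition~\ref{prop:collar}. Hence the convention of the introduction is consistent and compatible with cutting. It is in force from now on.

\begin{cor}\label{cor:max}
The geometric decompositions are exactly the maximal systems.
\end{cor}

\begin{proof}
We must show that the surfaces without arcs are those of Definition~\ref{def:dec}. That list consists of the triangles, the collars, the bare digons, and the half-spheres with short sides and no antipodal vertices. None of them has an arc; for collars this is Lemma~\ref{lem:escape}.

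Every other surface of Theorem~\ref{thm:noshort} has an arc. In the round sphere with one vertex, take a great circle through the vertex. In the complement of $K$, take the part outside $K$ of a great circle extending an edge of $K$. In the remaining cases, take a meridian.
\end{proof}

Any arc $\gamma$ of a block is long and has $b(\gamma)=\emptyset$ in that block. So it is by itself a geometric decomposition of the block.

\begin{defn}
A \textit{standard decomposition} consists of a maximal short system together with one arc in each block that has an arc.
\end{defn}

Standard decompositions are thus the geometric decompositions whose short arcs form a maximal short system. They always exist, which recovers \cite[Theorem 1.3]{Ta}.

\section{Short arcs and Delaunay flips}

In this section $T$ and $T'$ denote maximal short systems. By Corollary~\ref{cor:blocks}, the union $Y$ of the triangles of $T$ does not depend on $T$. An arc of $T$ is \textit{inner} if it has triangles on both sides. The other arcs belong to every maximal short system.

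\subsection{The function of a triangulation}

Place a triangle of $T$ in $\mathbb{S}^2\subset\mathbb{R}^3$, and restrict to it the linear form that equals $1$ at its three corners. The restriction to an edge depends only on that edge. We obtain a continuous function $f_T$ on $Y$.

Develop the triangles adjacent to an inner arc as $abc$ and $abd$, with linear forms $L$ and $L'$. Since $c$ and $d$ lie on opposite sides of $ab$, we have
\begin{equation}\label{eq:quad}
d+\kappa c=\alpha a+\beta b,\qquad \kappa>0,\qquad L(d)=\alpha+\beta-\kappa .
\end{equation}
The arc is \textit{convex}, \textit{flat} or \textit{concave} according as $L(d)<1$, $L(d)=1$ or $L(d)>1$. On the two triangles, $f_T$ is then $\max(L,L')$, $L$ or $\min(L,L')$ respectively.

If the two triangles are distinct faces and $\alpha,\beta>0$, the short geodesic $cd$ crosses $ab$. Replacing $ab$ by $cd$ then gives another maximal short system, and we say that $ab$ can be flipped.

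\begin{lem}\label{lem:flip}
A concave arc can be flipped. The resulting system $T'$ satisfies $f_{T'}\leq f_T$ and $f_{T'}\neq f_T$.
\end{lem}

\begin{proof}
Suppose first that the two triangles are the same face. Two of its edges are then identified; say they meet at $a$, at an angle $\theta$, and have length $r$. The points $c$ and $d$ are symmetric with respect to $ab$. This gives $\kappa=1$, $\beta=2\cos\theta$ and $\alpha=(2-\beta)\cos r$. So $L(d)-1=(2-\beta)(\cos r-1)<0$, and the arc is convex.

For a concave arc the triangles are therefore distinct, and $\alpha+\beta>1+\kappa$. If $\beta\leq0$, then
$$1+\kappa+|\beta|<\alpha=\bigl\|d+\kappa c+|\beta|b\bigr\|,$$
which contradicts the triangle inequality. So $\beta>0$, and likewise $\alpha>0$.

The function $\min(L,L')$ is concave and homogeneous, and equals $1$ at $a,b,c,d$. On each new triangle it is therefore at least $f_{T'}$. Equality does not hold everywhere, because $\min(L,L')$ is not linear across $ab$.
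\end{proof}

\begin{lem}\label{lem:compare}
If $T'$ contains all concave arcs of $T$, then $f_T\leq f_{T'}$.
\end{lem}

\begin{proof}
Place a triangle of $T'$ in $\mathbb{S}^2$, and extend $f_T$ homogeneously to the convex cone over it. The arcs of $T$ that enter the triangle are disjoint, and are convex or flat. So the extension is locally convex in the interior of the cone, hence convex. It equals $1$ at the three corners, so it is at most the linear form defining $f_{T'}$.
\end{proof}

We say that $T$ and $T'$ are in the same \textit{class} if $f_T=f_{T'}$.

\begin{lem}\label{lem:class}
After the flat arcs of $T$ are erased, every face other than a block is a convex polygon inscribed in the boundary of a cap. The class of $T$ is obtained by triangulating these polygons in all possible ways.
\end{lem}

\begin{proof}
Develop the triangles of such a face along the universal cover of its dual graph. They all have the same linear form, so they are inscribed in one circle. Each new triangle lies in the part of the cap cut off by the edge just crossed, so their interiors are disjoint. Their areas are bounded below, so there are finitely many of them. The dual graph is therefore a finite tree, and the face is an inscribed convex polygon.

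Retriangulating these polygons does not change $f_T$. Conversely, $f_T$ determines the inner arcs that are not flat, since they form the locus where it is not locally linear.
\end{proof}

\subsection{Shelling}

A \textit{shelling} of a pure simplicial complex is an ordering of its facets in which each facet $T$ has a subset $R(T)$ with two properties:
\begin{enumerate}
\item[(S1)] for each $e\in R(T)$, some earlier facet contains $T\setminus\{e\}$;
\item[(S2)] no earlier facet contains $R(T)$.
\end{enumerate}
The complex of noncrossing diagonals of a convex polygon is the boundary of a simplicial polytope \cite{Le}, hence is shellable \cite{BM}. A join of shellable complexes is shelled by the lexicographic order. By Lemma~\ref{lem:class}, each class therefore has a shelling. We denote its distinguished subsets by $R_0(T)$.

\begin{prop}\label{prop:shell}
Any two maximal short systems are joined by flips of inner arcs. The complex $\Ash(S)$ is pure and shellable.
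\end{prop}

\begin{proof}
Order the classes by increasing value of $\int_Y f_T$, breaking ties arbitrarily, and order each class by its shelling. Let $R(T)$ be the union of $R_0(T)$ and the set of concave arcs of $T$.

Flipping an arc of $R(T)$ gives an earlier system, either by the shelling of the class or by Lemma~\ref{lem:flip}. This proves (S1). Suppose that an earlier system $T'$ contains $R(T)$. Then $f_T\leq f_{T'}$ by Lemma~\ref{lem:compare}, while $\int_Y f_{T'}\leq\int_Y f_T$. So $T'$ is in the class of $T$, which is impossible since it contains $R_0(T)$. This proves (S2).

By (S2), $R(T)$ is nonempty unless $T$ is the first system. So every $T$ is joined to the first system by flips, and all maximal short systems have the same cardinality.
\end{proof}

We record a consequence, which extends the Delaunay decomposition of \cite{IPW} to all spherical surfaces.

\begin{cor}
Every spherical surface has a canonical system of short arcs whose faces are its blocks and convex polygons inscribed in circles.
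\end{cor}

\begin{proof}
The first system has no concave arc. By Lemma~\ref{lem:compare}, all systems without concave arcs lie in one class. Erase their flat arcs and apply Lemma~\ref{lem:class}.
\end{proof}

\section{The flip graph}

\subsection{Reduction to standard decompositions}

\begin{lem}\label{lem:standard}
Any two standard decompositions of $S$ are joined by flips. In particular, they have the same number of arcs, which we denote by $N(S)$.
\end{lem}

\begin{proof}
The flips of Proposition~\ref{prop:shell} make the short arcs agree without touching the blocks. Changing the arc chosen in a block is also a flip.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $T$ be a geometric decomposition of $S$.
\begin{enumerate}
\item[(i)] The sleeve of a long arc $\gamma\in T$ is $Q(\gamma)$, so it does not depend on the rest of $T$. Distinct long arcs of $T$ have sleeves with disjoint interiors.
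\item[(ii)] Replacing each long arc $\gamma\in T$ by a standard decomposition of $Q(\gamma)$ gives a standard decomposition of $S$. Each replacement is an exchange or changes nothing. Moreover,
\begin{equation}\label{eq:count}
|T|=N(S)-\sum_{\gamma\in T\ \mathrm{long}}\bigl(N(Q(\gamma))-1\bigr).
\end{equation}
\item[(iii)] A sleeve $Q$ is locked if and only if $N(Q)\geq2$. The sleeve of a short arc is never locked.
\end{enumerate}
\end{prop}

\begin{proof}
By Corollary~\ref{cor:long}, no arc of $T$ crosses an arc of $b(\gamma)$. Since $T$ is maximal, $b(\gamma)\subset T$. By the same corollary, $\gamma$ is the only arc of $T$ inside $Q(\gamma)$. So $Q(\gamma)$ is a face of $T\setminus\{\gamma\}$, and also a face of the system formed by the short arcs of $T$. This proves (i).

The other faces of the latter system are faces of $T$, and they have no arcs. Each replacement gives a geometric decomposition and removes at most one arc. After all replacements, the faces cut out by the short arcs contain no short arc, so the result is standard. Counting arcs gives \eqref{eq:count}, and (ii) is proved.

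Since $Q(\gamma)$ has an arc, $N(Q(\gamma))\geq1$, so \eqref{eq:count} gives $|T|\leq N(S)$. Any system extends to a geometric decomposition by adding standard decompositions of its faces. Hence $N(S)$ is the largest size of a system, for every spherical surface $S$. Applying this to $Q$ gives the first claim of (iii). A short arc of $T$ is by itself a geometric decomposition of its sleeve $Q$. This decomposition has no long arc, so it is standard and $N(Q)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) We have just seen that every system extends. By Proposition~\ref{prop:reduce}(ii) and Lemma~\ref{lem:standard}, any two geometric decompositions are joined by exchanges. To leave their common arcs in place, cut along these arcs and apply this statement to each face.

\smallskip
(b) In a flip, the removed arc and the inserted arc have the same sleeve. By Proposition~\ref{prop:reduce}, the other long arcs keep their sleeves, and the sleeves of short arcs are not locked. So flips preserve the set of locked sleeves.

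Conversely, suppose that $T$ and $T'$ have the same locked sleeves $Q_1,\dots,Q_r$. Each of $T$ and $T'$ decomposes $Q_i$ by a single arc. After at most $r$ flips of $T$, we may assume that these arcs agree. Cut along them. On each resulting face, the two induced decompositions have no locked sleeve. The replacements of Proposition~\ref{prop:reduce}(ii) are then flips or change nothing, and Lemma~\ref{lem:standard} completes the chain of flips.

Locked sleeves are faces of systems of short arcs, so there are finitely many by Lemma~\ref{lem:finite}. Hence the flip graph has finitely many components. By \eqref{eq:count}, $T$ has the largest number $N(S)$ of arcs exactly when it has no locked sleeve. These decompositions therefore form one component.

\smallskip
(c) A geometric decomposition $T$ has $\chi(S)-n+|T|$ faces, so it is enough to treat a standard one. Since $\tau>0$, the surface is neither exceptional nor a half-sphere with one vertex. The faces $F$ of a maximal short system are thus polygons with $k_F\geq2$ sides, and Euler's formula gives $\sum_F(k_F-2)=\tau$. It suffices to show that each $F$ contains at most
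$$k_F-2+\frac{\Area(F)}{2\pi}$$
faces of the standard decomposition.

A triangle or a collar contains one face. It has $k_F\geq3$, unless it is a half-sphere with two sides, whose area is $2\pi$. An exterior domain contains at most two faces and has area at least $2\pi$. It has $k_F\geq3$, unless it is a slit sphere with two sides, whose area is $4\pi$. The inequality holds in each case.
\end{proof}

\subsection{Examples}

\begin{ex}\label{ex:three}
Mark three points $A,B,C$ of the round sphere that are not on a great circle. The short arcs are the edges of the triangle $ABC$, whose complement is an exterior domain. So $N(S)=4$.

A long arc either lies in the exterior domain, and then its sleeve is not locked, or is a great circle through one vertex that separates the other two. Such a circle through $C$ forms, with $CA$ and $CB$, a geometric decomposition with three arcs. Its sleeve $Q_C$ is the sphere cut along $CA$ and $CB$. It is locked, since it contains both arcs of the great circle through $A$ and $B$.

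Any two of $Q_A,Q_B,Q_C$ overlap, so a decomposition has at most one locked sleeve. By Theorem~\ref{thm:main}(b), the flip graph has exactly four components.
\end{ex}

Marked points are not the cause of this phenomenon.

\begin{ex}
Take a half-spherical concave polygon with $\ell<2\pi$, $k\geq2$ and $s_0<\dots<s_k$. After dilating it about a point of its convex complement in the plane, we may assume that its area is less than $\pi$. Its double is a sphere with $k+2$ conical singularities, none of angle $2\pi$. The sleeve $Q$ of the base has $2k+2$ short sides and area less than $2\pi$, so it has no block. Hence $N(Q)=2k-1\geq3$, and the flip graph is disconnected.
\end{ex}

\begin{ex}\label{ex:jump}
On the singular sphere of angle $\theta<\pi$, take as vertices the two poles and $k\geq2$ points of one meridian, all with $h=\cot t>0$.

We claim that the only long arcs are the meridians. A geodesic from a pole follows a meridian. Along a long segment between marked points, $\lambda$ ranges over an interval of length at least $\pi$, and $h$ is positive at both ends. Since $h''+h=0$, the segment contains a whole interval of length $\pi$ on which $h<0$. Let $\lambda_0$ be its midpoint. The points with parameters $\lambda_0\pm\theta/2$ coincide on the surface, so the segment is not an arc. This proves the claim.

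Exactly one geometric decomposition contains a meridian, and it has $k+2$ arcs. The area is $2\theta<2\pi$, so there is no block. All other decompositions are therefore triangulations with $k+2$ vertices, and have $3k$ arcs. Any move away from the first decomposition must insert at least $2k-1$ arcs.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) The round sphere is treated in Example~\ref{ex:three}. In that example, choose $CA$ and $CB$ of the same small length $s$, so that $Q_C$ is a polygon with four sides of length $s$. Take a topological triangulation of the closed surface of genus $g$ with $n$ vertices. Some edge lies between two distinct triangles. Replace these two triangles by $Q_C$, and every other triangle by an equilateral triangle of side $s$. The resulting surface has a decomposition with the locked sleeve $Q_C$, and this decomposition is not joined by flips to a standard one.

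(b) This follows from Example~\ref{ex:jump}, as $k$ is arbitrary.

(c) A topological triangulation of the given type has $\tau$ triangles. Realize them as congruent equilateral triangles of total area less than $2\pi$, and sew in $j$ slit spheres in succession along one edge. Cutting each slit sphere into two half-spheres gives a geometric decomposition with $\tau+2j$ faces, while $\lfloor\Area(S)/2\pi\rfloor=2j$.
\end{proof}

\section{The arc complex}

We use two standard results. The first is due to Danaraj and Klee \cite{DK}. Suppose that, in a finite pure shellable complex, every simplex of codimension one lies in at most two facets. Then the complex is a sphere if that number is always two, and a ball otherwise. The second is that two order-preserving maps $f\leq g$ between posets induce homotopic maps of order complexes \cite[1.3]{Qu}.

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
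(a) The first claim follows from Lemma~\ref{lem:finite} and Proposition~\ref{prop:shell}. Assume that $\Ash(S)$ is not empty, and let $e$ be an arc of a maximal short system $T$.

If $e$ is not inner, it belongs to every facet. If $e$ has the same triangle on both sides, then the face of $T\setminus\{e\}$ containing $e$ has an interior vertex, and $e$ is the only arc of that face issuing from this vertex. So $e$ cannot be replaced. Otherwise that face is a quadrilateral, and the only possible replacement is the other diagonal, which is determined by its developed ends. Hence $T\setminus\{e\}$ lies in at most two facets. The complex is thus a sphere if every arc of every $T$ can be flipped, and a ball otherwise.

Suppose that every arc can be flipped. Then there is no block, so $S$ is a union of triangles and its sides are short. Given a vertex $v$, choose the largest corner at $v$ among all triangles of all maximal short systems. If an edge of this corner were an arc, flipping it would create a larger corner at $v$. So both edges are sides, and $v$ is a boundary vertex of angle $\theta_v<\pi$. The Gauss--Bonnet formula gives
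$$2\pi\chi(S)=\Area(S)+\sum_v(\pi-\theta_v)>0,$$
so $S$ is a polygon.

Conversely, a polygon with short sides and angles less than $\pi$ contains no block. Each arc of $T$ is a diagonal of a quadrilateral whose angles are less than $\pi$. This means that $\alpha,\beta>0$ in \eqref{eq:quad}, so the arc can be flipped.

\smallskip
(b) A long arc $\gamma$ is by itself a geometric decomposition exactly when $b(\gamma)=\emptyset$, and it is then an isolated point of $\mathcal{A}(S)$. Remove these points. For each remaining nonempty system $\sigma$, put
$$\overline\sigma=\sigma\cup\bigcup_{\gamma\in\sigma\ \mathrm{long}}b(\gamma).$$
This is a system. Indeed, by Corollary~\ref{cor:long}, the arcs of $b(\gamma)$ cross no arc of $\sigma$. In particular they are disjoint from every long arc $\gamma'\in\sigma$, so they cross no arc of $b(\gamma')$.

Let $r(\sigma)$ be the set of short arcs of $\overline\sigma$. It is nonempty. Both $\sigma\mapsto\overline\sigma$ and $r$ preserve inclusion, we have $\sigma\subset\overline\sigma\supset r(\sigma)$, and $r$ fixes every system of short arcs. So $r$ is a homotopy inverse to the inclusion of $\Ash(S)$.

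Finally, let $S$ be closed. If it is not exceptional, it has a short arc by Theorem~\ref{thm:noshort}, so $\Ash(S)$ is a ball. Moreover $b(\gamma)\neq\emptyset$ for every long arc, since otherwise both collars would be half-spheres with one side and $S$ would be the round sphere with one vertex. Hence $\mathcal{A}(S)$ is contractible. For an exceptional singular sphere, $\mathcal{A}(S)$ is a point.
\end{proof}

\end{document}
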